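\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries Central limit theorems without stabilization for Poisson functionals in hyperbolic space}
\author{Claude}
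\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Xi$ be a locally square-integrable random measure obtained from a stationary Poisson process in hyperbolic space by an arbitrary isometry-equivariant rule, for instance by attaching a score to each point. We prove that, unless $\Xi$ is deterministic, the variance of $\Xi(W)$ is at least a constant multiple of the volume of $W$, for every compact union $W$ of unit balls. Along growing balls the ratio of variance to volume converges. If its limit is finite, then $\Xi(W)$ is asymptotically Gaussian, uniformly over all such $W$ of large volume. No stabilization, mixing or higher moment assumption is made. Both the variance bound and the central limit theorem are false in Euclidean space. Applications include minimal spanning forests and critical continuum percolation.
\end{abstract}

\section{Introduction}

Let $\eta$ be a stationary Poisson process in the hyperbolic space $\HH^d$ of dimension $d\ge2$ and curvature $-1$. Many quantities in stochastic geometry have the form
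\begin{equation}\label{eq:score}
\sum_{x\in\eta\cap W}\xi(x,\eta),
\end{equation}
where $W$ is an observation window and the score $\xi$ is invariant under isometries. Sambale, Th\"ale and Trauthwein \cite{STT} proved quantitative central limit theorems for sums of this kind associated with the nearest neighbour embracing graph, in large Euclidean and hyperbolic balls. Their proof has two ingredients which are typical of the subject. One is a tail bound for a radius of stabilization. The other is a geometric construction, adapted to the functional, which bounds the variance from below. Part of their motivation was to separate universal properties of a model from those that depend on curvature.

We show that curvature changes the general theory. In $\HH^d$ the lower variance bound holds for every non-zero score, and an upper variance bound of volume order implies asymptotic normality by itself. The shape of the window plays no role.

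We fix an origin $p$, write $B(x,r)$ for closed balls and $\vol$ for the volume, and put $B_r=B(p,r)$ and
\[
\rho:=\frac{d-1}{2}.
\]
The process $\eta$ has intensity $\gamma>0$, and its points may carry independent marks from a Polish space. A \emph{factor} is a locally finite signed measure $\Xi=\Xi(\eta)$ on $\HH^d$ which depends measurably on $\eta$, commutes with all isometries and satisfies
\[
\EE\,|\Xi|(B_1)^2<\infty.
\]
It is \emph{non-degenerate} if it is not almost surely equal to a fixed multiple of $\vol$. The sum \eqref{eq:score} corresponds to $\Xi=\sum_{x\in\eta}\xi(x,\eta)\delta_x$, which is non-degenerate unless it vanishes almost surely. Volumes of random sets and length measures of random graphs are further examples. A \emph{window} is a set $W=\bigcup_{a\in A}B(a,1)$ with $A\subset\HH^d$ compact and non-empty. It need not be convex or connected. Every ball $B_t$ with $t\ge1$ is a window.

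\begin{theorem}\label{thm:var}
Let $\Xi$ be a non-degenerate factor. Then there is a constant $c>0$ such that
\[
\Var\Xi(W)\ge c\,\vol(W)\qquad\text{for all windows }W.
\]
Moreover, the limit $\sigma^2:=\lim_{t\to\infty}\Var\Xi(B_t)/\vol(B_t)$ exists in $(0,\infty]$.
\end{theorem}

The limit is identified in \eqref{eq:sigma}. Our main result is the following. Here $N$ is a standard Gaussian random variable, and $\dist_{\rm Kol}$ and $\dist_{\rm Was}$ are the Kolmogorov and the Wasserstein distance.

\begin{theorem}\label{thm:clt}
For a non-degenerate factor $\Xi$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\sigma^2<\infty$.
\item The random variables $X_t:=(\Xi(B_t)-\EE\Xi(B_t))/\sqrt{\vol(B_t)}$, $t\ge1$, are tight.
\item There is a constant $C$ such that $\Var\Xi(W)\le C\vol(W)$ for all windows $W$, and for $\diamondsuit\in\{\mathrm{Kol},\mathrm{Was}\}$,
\[
\lim_{v\to\infty}\ \sup_{W:\,\vol(W)\ge v}\ \dist_\diamondsuit\bigg(\frac{\Xi(W)-\EE\Xi(W)}{\sqrt{\Var\Xi(W)}},N\bigg)=0,
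\]
where the supremum runs over windows.
\end{enumerate}
\end{theorem}

In particular, if $X_t$ converges in distribution, then the limit is a non-degenerate Gaussian law. For a weighted difference of two balls no hypothesis is needed at all.

\begin{theorem}\label{thm:all}
Let $\Xi$ be a non-degenerate factor, let $u>0$, and put $\Delta_t:=\Xi(B_{t+u})-e^{\rho u}\,\Xi(B_t)$. Then there is $\sigma_u\in(0,\infty)$ such that $(\Delta_t-\EE\Delta_t)/\sqrt{\vol(B_{t+u})}$ converges in distribution to $\sigma_uN$ as $t\to\infty$.
\end{theorem}

Condition (i) can be checked in several ways. Write $Y(x):=\Xi(B(x,1))$ and $Y:=Y(p)$, and let $R_Y(r)$ be the covariance of $Y(x)$ and $Y(y)$ for $d(x,y)=r$. Let $D_x\Xi$ be the change of $\Xi$ when a point with an independent mark is added at $x$.

\begin{proposition}\label{prop:crit}
Each of the following conditions implies $\sigma^2<\infty$:
\begin{enumerate}[\upshape(a)]
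\item $\sum_{r=1}^\infty\big\|Y-\EE[Y\mid\eta|_{B_r}]\big\|_{L^2(\PP)}<\infty$;
\item $\int_0^\infty|R_Y(r)|\,(1+r)\,e^{\rho r}\,dr<\infty$;
\item $\EE\,|D_p\Xi|(\HH^d)^2<\infty$.
\end{enumerate}
\end{proposition}

Volume grows like $e^{2\rho r}$, yet (a) asks only for polynomial decay. If $Y$ has all moments, then by H\"older's inequality it suffices that its radius of stabilization has tail $O(r^{-2-\delta})$ for some $\delta>0$. Condition (b) allows covariances which are far from integrable. We give one application of (c) and one of (b). The models are defined in Section \ref{sec:appl}.

\begin{corollary}\label{cor:appl}
Statement {\upshape(iii)} of Theorem \ref{thm:clt} holds for
\begin{enumerate}[\upshape(a)]
\item the sum of the $\alpha$-th powers of the edge lengths, $\alpha\ge0$, in the free or wired minimal spanning forest of $\eta$, and the number of its vertices of any fixed degree that occurs with positive probability;
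\item the signed volume of a Boolean model of balls of fixed radius whose bounded components receive independent fair signs, at every intensity up to and including the critical intensity for the mean cluster volume.
\end{enumerate}
\end{corollary}

The next result shows that some hypothesis is necessary in Theorem \ref{thm:clt}, that the exponent in Proposition \ref{prop:crit}(a) is sharp, and that Theorems \ref{thm:var} and \ref{thm:clt} have no Euclidean counterpart.

\begin{proposition}\label{prop:ex}
\begin{enumerate}[\upshape(a)]
\item In $\HH^d$ there is a factor with $\|Y-\EE[Y\mid\eta|_{B_r}]\|_{L^2(\PP)}=O(1/r)$ for which $(\Xi(B_t)-\EE\Xi(B_t))/\sqrt{\Var\Xi(B_t)}\to0$ in probability.
\item In $\RR^d$ there is a factor with $\Var\Xi(B_t)\asymp t^d$ for which $X_t\to0$ in probability. There is also a non-degenerate factor with $\Var\Xi(B_t)=O(t^{d-1})$.
\end{enumerate}
\end{proposition}

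Besides \cite{STT}, central limit theorems in $\HH^d$ have been proved for particular models such as Boolean models \cite{HLS} and the radial spanning tree \cite{RSTT}. The most general result we know of is due to Trauthwein and Yukich \cite{TY}. They obtain Berry--Esseen bounds for scores with five moments whose localization error $\psi$ satisfies $\int\psi(d(p,x)/2)^{1/240}\,dx<\infty$. In $\HH^d$ this forces exponential decay, and a variance of volume order has to be established separately. Theorem \ref{thm:var} supplies that variance bound for invariant scores, and so contains the hyperbolic variance bounds of \cite{STT}. Bj\"orklund and Byl\'ehn \cite{BB1} showed for general invariant random measures that the ratio of variance to volume has a positive upper limit along balls. Lazag \cite{Laz} proved a lower bound on balls for a class of determinantal processes.

\begin{remark}
In contrast to \cite{STT,TY}, we obtain no rate of convergence. As in \cite{STT}, the scores are computed from the whole process $\eta$ and not from its restriction to $W$.
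\end{remark}

Our proofs start from the spectral description of variances developed in \cite{BB1,BB2}. It takes the form $\Var\Xi(W)=\vol(W)\int_0^\infty S\,\nu_W\,d\lambda$, where $S$ depends only on $\Xi$ and the probability density $\nu_W$ depends only on $W$. In Euclidean space $\nu_W$ concentrates at frequency zero as $W$ grows. We show that in $\HH^d$ it is bounded above, and bounded below in logarithmic mean, uniformly in $W$. The upper bound makes the normalized variance stable under mean-square approximation by local functionals. The lower bound prevents it from vanishing. Theorem \ref{thm:clt} is similar in spirit to the Kipnis--Varadhan theorem for reversible Markov chains \cite{KV}. Theorem \ref{thm:all} may be compared with the central limit theorems for Fourier transforms at almost every frequency in \cite{PW,Bj}.

Section \ref{sec:prel} contains background material and the construction of $S$. The densities $\nu_W$ are studied in Section \ref{sec:profile}, and the results above are proved in Section \ref{sec:proofs}.

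\section{Preliminaries}\label{sec:prel}

We write $dx$ for $\vol(dx)$ and $\cB$ for the real, bounded, compactly supported Borel functions on $\HH^d$. For $f\in\cB$ we put $\Xi(f)=\int f\,d\Xi$. The constants $c,C\in(0,\infty)$ may change from line to line and never depend on the window.

\subsection{Poisson functionals}

A \emph{field} is a square-integrable functional $F=F(\eta)$ which is invariant under the isometries fixing $p$. We put $F(x):=F(g^{-1}\eta)$, where $g$ is any isometry with $gp=x$. The map $x\mapsto F(x)$ is continuous in $L^2(\PP)$, and the covariance of $F(x)$ and $F(y)$ is a function $R_F$ of $d(x,y)$. The measure $F(x)\,dx$ is a factor. Conversely, if $\Xi$ is a factor and $q\in\cB$ is radial, then $\Xi(q)$ is a field.

A field has \emph{range} $r$ if it depends only on $\eta|_{B_r}$, and it is \emph{local} if it has finite range. The conditional expectation $\EE[F\mid\eta|_{B_r}]$, computed by integrating out the points outside $B_r$, is a field of range $r$. By martingale convergence and truncation, bounded local fields are dense among all fields in $L^2(\PP)$.

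We use the Poincar\'e inequality $\Var H\le\gamma\int\EE(D_xH)^2\,dx$ for square-integrable functionals $H$ \cite[Theorem 18.7]{LP}. We also use the following bound \cite[Theorem 3.6]{Ross}. Let $U$ be a sum of $n$ centred random variables, each bounded by $a$, with a dependency graph whose degrees are less than $D$. Then
\begin{equation}\label{eq:dep}
\dist_{\rm Was}\Big(\frac{U}{\sqrt{\Var U}},N\Big)\le\frac{D^2a^3n}{(\Var U)^{3/2}}+\frac{3D^{3/2}a^2\sqrt n}{\Var U}.
\end{equation}
Since $\dist_{\rm Kol}(\cdot,N)\le\dist_{\rm Was}(\cdot,N)^{1/2}$ \cite[Proposition 1.2]{Ross}, we only need to treat the Wasserstein distance.

\subsection{Geometric ingredients}

For compact $A$ let $A_r:=\{x:d(x,A)\le r\}$.

\begin{lemma}\label{lem:reg}
The ratio $\vol(A_r)/\vol(B_r)$ is non-increasing in $r$. Hence the window $W=A_1$ satisfies $\vol(A_r)\le C_r\vol(W)$ for $r\ge1$, and $\vol(A_{1+\eps}\setminus A_{1-\eps})\le C\eps\vol(W)$ for $0<\eps<1$.
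\end{lemma}

\begin{proof}
For finite $A$, the volume of $A_r$ is the sum over $a\in A$ of $\vol(V_a\cap B(a,r))$, where $V_a$ is the Voronoi cell of $a$. This cell is star-shaped about $a$, so polar coordinates show that $\vol(V_a\cap B(a,r))/\vol(B_r)$ is non-increasing. For general $A$, take a finite $\delta$-net $A'\subset A$, use $A'_r\subset A_r\subset A'_{r+\delta}$ and let $\delta\to0$.
\end{proof}

Next we recall standard facts about the Fourier transform on $\HH^d$; see \cite[Chapter IV]{Hel1} and \cite[Chapter III]{Hel2}. Let $d\omega$ be the uniform probability measure on the unit sphere in $T_p\HH^d$. For $x=\exp_p(r\theta)$ put
\[
b(x,\omega):=-\log(\cosh r-\langle\theta,\omega\rangle\sinh r),\qquad
\varphi_\lambda(r):=\int e^{(\rho+i\lambda)b(x,\omega)}\,d\omega,\qquad\lambda\in\RR.
\]
The function $b(\cdot,\omega)$ is $1$-Lipschitz, and $b(\exp_p(r\omega),\omega)=r$. The spherical function $\varphi_\lambda$ is real and even in $\lambda$, and
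\begin{equation}\label{eq:phi}
|\varphi_\lambda|\le\varphi_0\le1,\qquad\varphi_0(r)\asymp(1+r)e^{-\rho r}.
\end{equation}
For $f\in\cB$ we define the bounded function
\begin{equation}\label{eq:I}
I_f(\lambda):=\int\Big|\int f(x)e^{(\rho+i\lambda)b(x,\omega)}\,dx\Big|^2d\omega=\iint f(x)f(y)\varphi_\lambda(d(x,y))\,dx\,dy.
\end{equation}
We identify radial functions with functions of the distance to $p$. For radial $q\in\cB$ let $(q*f)(x):=\int q(d(x,y))f(y)\,dy$ and $\hat q(\lambda):=\int q\varphi_\lambda\,dx$. Convolution with $q$ multiplies the inner integral in \eqref{eq:I} by $\hat q(\lambda)$. Thus $I_{q*f}=\hat q^2I_f$ and $I_{f-q*f}=(1-\hat q)^2I_f$, and also $I_q=\hat q^2$. The Plancherel theorem gives
\begin{equation}\label{eq:planch}
\|f\|_2^2=\int_0^\infty I_f\,w\,d\lambda,\qquad\langle q*f,f\rangle=\int_0^\infty\hat q\,I_f\,w\,d\lambda,
\end{equation}
where
\[
w(\lambda):=c_d\,\frac{|\Gamma(\rho+i\lambda)|^2}{|\Gamma(i\lambda)|^2}\asymp\lambda^2(1+\lambda)^{d-3}.
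\]

By the Paley--Wiener theorem, the Euclidean Fourier transform of any even smooth function supported in $[-r,r]$ equals $\hat q$ for a smooth radial $q$ supported in $B_r$. We fix an even smooth function $\chi\ge0$ supported in $[-1,1]$ whose Fourier transform $\tilde\chi$ is non-negative and at least $1$ on $[-1,1]$. For $k\in\NN_0$ we define radial functions $q_k$, supported in $B_1$, by $\hat q_k(\lambda)=\tilde\chi(\lambda-k)+\tilde\chi(\lambda+k)$. Since $\tilde\chi$ decays rapidly,
\begin{equation}\label{eq:qk}
\hat q_k\ge1\text{ on }[k,k+1],\qquad\|q_k\|_2^2\le C(1+k)^{d-1},\qquad\sum_{k\ge0}(1+k)^a\hat q_k(\lambda)^2\le C(1+\lambda)^a
\end{equation}
for $0\le a\le1$ and $\lambda\ge0$.

In the upper half-space model, points are pairs $(y,h)\in\RR^{d-1}\times(0,\infty)$, with $p=(0,1)$ and $dx=h^{-2\rho}\,dy\,dh/h$. Stereographic projection of $\omega$ turns \eqref{eq:I} into
\begin{equation}\label{eq:half}
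I_f(\lambda)=c\int_{\RR^{d-1}}\Big|\iint f(y,h)\Big(\frac{h}{h^2+|y-z|^2}\Big)^{\rho+i\lambda}h^{-2\rho}\,dy\,\frac{dh}{h}\Big|^2dz.
\end{equation}
For radial $q$ one has $\hat q(\lambda)=\int q\,h^{\rho+i\lambda}\,dx$. The ball $B_t$ is given by $|y|^2\le2e^s(\cosh t-\cosh s)$, where $h=e^s$. Hence, with $\kappa_{d-1}$ the volume of the unit ball of $\RR^{d-1}$,
\begin{equation}\label{eq:ball}
\hat\one_{B_t}(\lambda)=\kappa_{d-1}\int_{-t}^t(2\cosh t-2\cosh s)^\rho\cos(\lambda s)\,ds.
\end{equation}
Put $\beta_\eps:=\one_{B_\eps}/\vol(B_\eps)$ for $0<\eps\le1$. Then $|\hat\beta_\eps|\le1$, and $\hat\beta_\eps\to1$ pointwise as $\eps\to0$. An integration by parts in \eqref{eq:ball} gives
\begin{equation}\label{eq:beta}
|\hat\beta_\eps(\lambda)|\le C/(\eps\lambda),\qquad\lambda>0.
\end{equation}

\subsection{The structure factor}

Spectral measures of general invariant random measures are constructed in \cite{BB2}. We need their absolute continuity for factors, whose analogue on graphs is due to Backhausz and Vir\'ag \cite{BV}. We give a direct proof.

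\begin{lemma}\label{lem:S}
For every factor $\Xi$ there is a measurable function $S\ge0$ on $(0,\infty)$ such that
\begin{equation}\label{eq:S}
\Var\Xi(f)=\int_0^\infty I_f\,S\,w\,d\lambda,\qquad f\in\cB,
\end{equation}
and
\begin{equation}\label{eq:band}
\int_0^1\lambda^2S\,d\lambda<\infty,\qquad\sup_{k\ge1}\int_k^{k+1}S\,d\lambda<\infty.
\end{equation}
If $S_F$ denotes this function for a field $F$, then $\int_0^\infty S_Fw\,d\lambda=\Var F$. Moreover, $S_{\Xi(q)}=\hat q^2S$ for radial $q\in\cB$.
\end{lemma}

\begin{proof}
First let $F$ be a local field. Then $R_F$ is continuous with compact support, and we put $S_F:=\hat R_F$. Formula \eqref{eq:S} follows from \eqref{eq:planch}. Its left side is non-negative, and by the Paley--Wiener theorem $I_fw$ can be concentrated near any given $\lambda>0$. Thus $S_F\ge0$. Taking $f=\beta_\eps$ and letting $\eps\to0$ gives $\int S_Fw=\Var F$. The field $q*F:=\int q(x)F(x)\,dx$ has covariance $q*q*R_F$, so $S_{q*F}=\hat q^2S_F$.

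For fixed $\lambda$, the map $F\mapsto S_F(\lambda)$ is a non-negative quadratic form on local fields. Its square root is a seminorm, so
\[
\int_0^\infty\big(\sqrt{S_F}-\sqrt{S_{F'}}\big)^2w\,d\lambda\le\int_0^\infty S_{F-F'}\,w\,d\lambda=\Var(F-F').
\]
Therefore $F\mapsto S_F$ extends continuously to all fields, with values in $L^1(w\,d\lambda)$. The three identities above persist, because $I_f$ and $\hat q$ are bounded.

Now let $\Xi$ be a factor. For radial $q,q'\in\cB$ we have $q'*\Xi(q)=q*\Xi(q')$, and hence $(\hat q')^2S_{\Xi(q)}=\hat q^2S_{\Xi(q')}$. The function $\hat\one_{B_1}$ is analytic and not identically zero. We may therefore define $S:=S_{\Xi(B_1)}/\hat\one_{B_1}^2$ almost everywhere, and then $S_{\Xi(q)}=\hat q^2S$. Applying \eqref{eq:S} to the field $\Xi(\beta_\eps)$ gives
\[
\Var\Xi(\beta_\eps*f)=\int_0^\infty I_f\,\hat\beta_\eps^2\,S\,w\,d\lambda.
\]
As $\eps\to0$, we have $\beta_\eps*f\to f$ boundedly and outside a fixed null set. That set is almost surely $|\Xi|$-null, since $\EE|\Xi|$ is a multiple of $\vol$. So the left side tends to $\Var\Xi(f)$. The right side tends to $\int I_fSw$, by Fatou's lemma and $\hat\beta_\eps^2\le1$. This proves \eqref{eq:S}.

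Finally, $A\mapsto\EE\int_A|\Xi|(B(x,2))\,|\Xi|(dx)$ is a locally finite invariant measure, hence a multiple of $\vol$. From $2|q_k(x)q_k(y)|\le(q_k(x)^2+q_k(y)^2)\one\{d(x,y)\le2\}$ we get $\EE\,\Xi(q_k)^2\le C\|q_k\|_2^2$. By \eqref{eq:qk} and \eqref{eq:S}, $\int_k^{k+1}Sw\,d\lambda\le C(1+k)^{d-1}$ for all $k\ge0$, which is \eqref{eq:band}.
\end{proof}

\section{The spectral profile of a window}\label{sec:profile}

The \emph{profile} of a window $W$ is
\[
\nu_W(\lambda):=\frac{w(\lambda)\,I_{\one_W}(\lambda)}{\vol(W)},\qquad\lambda>0.
\]
By \eqref{eq:planch} it is a probability density, and \eqref{eq:S} becomes
\begin{equation}\label{eq:key}
\frac{\Var\Xi(W)}{\vol(W)}=\int_0^\infty S\,\nu_W\,d\lambda.
\end{equation}
This section is deterministic, and its constants depend only on $d$ unless indicated otherwise.

We begin with a restriction estimate. For fixed $\lambda\ne0$, a closely related endpoint restriction theorem was proved by Kumar \cite{Kum}. We need a version which is uniform in $\lambda$ and can be summed over frequency bands. For $f\in\cB$ and a measurable $G\ge0$ on $\HH^d$ put
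\[
f^\sharp(x):=\|f\|_{L^2(B(x,1))},\qquad
\cN(G)^2:=\int_{\RR^{d-1}}\Big(\int_0^\infty G(y,h)\,h^{-\rho}\,\frac{dh}{h}\Big)^2dy.
\]
The square of the inner integral equals
\[
2\int_0^\infty G(y,h)h^{-\rho}\int_h^\infty G(y,h')h'^{-\rho}\,\frac{dh'}{h'}\,\frac{dh}{h}\le\frac2\rho\|G\|_\infty\int_0^\infty G(y,h)h^{-2\rho}\,\frac{dh}{h}.
\]
Consequently,
\begin{equation}\label{eq:N}
\cN(G)^2\le\frac2\rho\,\|G\|_\infty\|G\|_1.
\end{equation}

\begin{lemma}\label{lem:restr}
For all $f\in\cB$ and $\lambda>0$,
\[
w(\lambda)I_f(\lambda)\le C\,\cN(f^\sharp)^2+C(1+\lambda)^{1/2}\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $K_{i\lambda}$ be the modified Bessel function of the second kind. The representation $(h^2+|z|^2)^{-a}=\Gamma(a)^{-1}\int_0^\infty s^{a-1}e^{-s(h^2+|z|^2)}\,ds$ shows that the square-integrable function $z\mapsto(h/(h^2+|z|^2))^{\rho+i\lambda}$ on $\RR^{d-1}$ has Fourier transform
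\[
\zeta\mapsto\frac{2\pi^\rho}{\Gamma(\rho+i\lambda)}\,h^\rho\,(|\zeta|/2)^{i\lambda}K_{i\lambda}(h|\zeta|).
\]
Let $\tilde f(\zeta,h)$ be the Fourier transform of $f(\cdot,h)$, and put $m:=K_{i\lambda}/|\Gamma(i\lambda)|$. By \eqref{eq:half} and the Euclidean Plancherel theorem,
\begin{equation}\label{eq:KL}
w(\lambda)I_f(\lambda)=c\int_{\RR^{d-1}}\Big|\int_0^\infty\tilde f(\zeta,h)\,m(h|\zeta|)\,h^{-\rho}\,\frac{dh}{h}\Big|^2d\zeta,
\end{equation}
where $c$ does not depend on $\lambda$. The power series of $K_{i\lambda}$ gives
\[
m(s)=\operatorname{Re}\Big(\alpha s^{i\lambda}\sum_{j\ge0}\frac{(s^2/4)^j}{j!\,(1+i\lambda)\cdots(j+i\lambda)}\Big),\qquad\alpha:=\frac{2^{-i\lambda}\Gamma(-i\lambda)}{|\Gamma(i\lambda)|},\quad|\alpha|=1.
\]
We split $m=m_0+m_1$ with $m_0(s):=\operatorname{Re}(\alpha s^{i\lambda})e^{-s}$.

For $s\le1$ we have $|m_1(s)|\le(e^{s^2/4}-1)+(1-e^{-s})\le2s$. Moreover, $\int_0^\infty K_{i\lambda}(s)^2s^{-1/2}\,ds=c\,|\Gamma(\frac14+i\lambda)|^2$ by \cite[6.576.4]{GR}. Stirling's formula therefore yields
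\[
\int_0^\infty m_1(s)^2\,\frac{ds}{s}\le C+C\,\frac{|\Gamma(\frac14+i\lambda)|^2}{|\Gamma(i\lambda)|^2}\le C(1+\lambda)^{1/2}.
\]
By the Cauchy--Schwarz inequality in $h$, the contribution of $m_1$ to \eqref{eq:KL} is at most $C(1+\lambda)^{1/2}\|f\|_2^2$.

The function $m_0$ is a combination of the two functions $s^{\pm i\lambda}e^{-s}$. The factors $|\zeta|^{\pm i\lambda}$ have modulus one, and $e^{-h|\zeta|}$ is the multiplier of the Poisson semigroup $P_h$ on $\RR^{d-1}$. By duality, the contribution of $m_0$ is therefore at most a constant times
\[
\sup_{\|\psi\|_{L^2(\RR^{d-1})}=1}\Big(\int_{\HH^d}|f|\,U_\psi\,dx\Big)^2,\qquad U_\psi(y,h):=h^\rho\,|P_h\psi(y)|.
\]
If $(y',h')$ lies within distance $1$ of $(y,h)$, then $e^{-1}\le h'/h\le e$ and $|y'-y|\le h\sinh1$. Hence $U_\psi(y',h')\le Ch^\rho M\psi(y)$, where $M$ is the Hardy--Littlewood maximal operator. Averaging over unit balls, and using that $M$ is bounded on $L^2$, we obtain
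\begin{align*}
\int|f|\,U_\psi\,dx&\le C\int f^\sharp(x)\sup_{B(x,1)}U_\psi\,dx\\
&\le C\int_{\RR^{d-1}}M\psi(y)\int_0^\infty f^\sharp(y,h)\,h^{-\rho}\,\frac{dh}{h}\,dy\le C\,\cN(f^\sharp).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:upper}
For every window $W$ and every $L\in\NN_0$,
\[
\sum_{k\ge L}\ \sup_{k<\lambda\le k+1}\nu_W(\lambda)\le C(1+L)^{-1/4}.
\]
In particular, $\nu_W\le C$.
\end{lemma}

\begin{proof}
Write $W=A_1$ and $f=\one_W$. The function $f-\beta_\eps*f$ is bounded by $1$ and vanishes outside $A_{1+\eps}\setminus A_{1-\eps}$. By \eqref{eq:planch} and Lemma \ref{lem:reg}, $\int(1-\hat\beta_\eps)^2\nu_W\,d\lambda\le C\eps$. Together with \eqref{eq:beta} this gives $\int_\ell^\infty\nu_W\,d\lambda\le C/\ell$ for all $\ell>0$, and hence $\int(1+\lambda)^{3/4}\nu_W\,d\lambda\le C$. For $f_k:=q_k*f$ we deduce from \eqref{eq:qk} that
\begin{equation}\label{eq:sob}
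\sum_{k\ge0}(1+k)^{3/4}\|f_k\|_2^2\le C\vol(W).
\end{equation}

On $[k,k+1]$ we have $I_f\le I_{f_k}$. We apply Lemma \ref{lem:restr} to each $f_k$, and then Minkowski's inequality in $\ell^2$. With $G:=(\sum_{k\ge L}(f_k^\sharp)^2)^{1/2}$ this gives
\[
\vol(W)\sum_{k\ge L}\sup_{(k,k+1]}\nu_W\le C\,\cN(G)^2+C\sum_{k\ge L}(1+k)^{1/2}\|f_k\|_2^2.
\]
By \eqref{eq:sob} the last sum is at most $C(1+L)^{-1/4}\vol(W)$.

Since $q_k$ is supported in $B_1$, the functions $f_k$ and $q_k*(f\one_{B(x,2)})$ agree on $B(x,1)$. Thus \eqref{eq:planch} and \eqref{eq:qk} with $a=0$ give $G(x)^2\le C\|f\one_{B(x,2)}\|_2^2\le C$. Further, $G$ vanishes outside $A_3$, and
\[
\|G\|_2^2=\vol(B_1)\sum_{k\ge L}\|f_k\|_2^2\le C(1+L)^{-3/4}\vol(W).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:reg}, $\|G\|_1\le C(1+L)^{-3/8}\vol(W)$. An application of \eqref{eq:N} completes the proof.
\end{proof}

The lower bound uses that $\one_W$ is non-negative and that $W$ lies on one side of a supporting horosphere in each direction.

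\begin{lemma}\label{lem:lower}
For every window $W$,
\[
\int_0^\infty\frac{\log\nu_W(\lambda)}{1+\lambda^2}\,d\lambda\ge-C.
\]
\end{lemma}

\begin{proof}
Put $\tau(\omega):=\max_{x\in W}b(x,\omega)$ and
\[
H(z)(\omega):=\int_W\exp\big(\rho\,b(x,\omega)-z(\tau(\omega)-b(x,\omega))\big)\,dx,\qquad z\in\mathbb C.
\]
Then $H$ is an entire function with values in $L^2(d\omega)$. It is bounded on $\{\operatorname{Re}z\ge0\}$, and $\|H(i\lambda)\|^2=I_{\one_W}(\lambda)$ by \eqref{eq:I}.

The maximum $\tau(\omega)$ is attained in some unit ball contained in $W$, and on this ball $b(\cdot,\omega)\ge\tau(\omega)-2$. Hence $H(1)(\omega)\ge c\,e^{\rho\tau(\omega)}$. On the other hand, $\exp_p(r\omega)\in W$ implies $r\le\tau(\omega)$. Polar coordinates therefore give
\[
\vol(W)\le C\int\!\!\int_0^{\max\{\tau(\omega),0\}}(\sinh r)^{2\rho}\,dr\,d\omega\le C\int e^{2\rho\tau(\omega)}\,d\omega\le C\|H(1)\|^2.
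\]
A bounded holomorphic function $h$ on the right half-plane which is continuous up to the boundary satisfies the Jensen inequality
\[
\log|h(1)|\le\frac1\pi\int_\RR\frac{\log|h(i\lambda)|}{1+\lambda^2}\,d\lambda.
\]
We take $h(z)=\langle H(z),H(1)\rangle/\|H(1)\|$. As $I_{\one_W}$ is even, we obtain
\[
\log(c\vol(W))\le\log\|H(1)\|^2\le\frac2\pi\int_0^\infty\frac{\log I_{\one_W}(\lambda)}{1+\lambda^2}\,d\lambda.
\]
The claim follows, because $\frac2\pi\int_0^\infty(1+\lambda^2)^{-1}d\lambda=1$ and $(\log w)/(1+\lambda^2)$ is integrable.
\end{proof}

It remains to study balls. For $t\ge1$ and $u>0$ define
\[
\nu_\infty(\lambda):=\frac{2\rho}{\pi(\rho^2+\lambda^2)},\qquad f_{t,u}:=\one_{B_{t+u}}-e^{\rho u}\one_{B_t},\qquad\nu_{t,u}:=\frac{w\,I_{f_{t,u}}}{\vol(B_{t+u})}.
\]

\begin{lemma}\label{lem:balls}
If $\psi$ is integrable with compact support in $(0,\infty)$, then, as $t\to\infty$,
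\[
\int\psi\,\nu_{B_t}\,d\lambda\to\int\psi\,\nu_\infty\,d\lambda,\qquad\int\psi\,\nu_{t,u}\,d\lambda\to\int\psi\,|e^{i\lambda u}-1|^2\,\nu_\infty\,d\lambda.
\]
Moreover, $\nu_{t,u}\le C_u(\nu_{B_{t+u}}+\nu_{B_t})$, and $\nu_{t,u}(\lambda)\le C_u\lambda^2$ for $\lambda\le1$.
\end{lemma}

\begin{proof}
Let $a(s):=(1-e^{-s})^\rho$. By \eqref{eq:ball} and an integration by parts, $\hat\one_{B_t}=\kappa_{d-1}e^{\rho t}J_t$, where
\[
J_t(\lambda):=\int_{-t}^ta(t-s)\,a(t+s)\cos(\lambda s)\,ds=\frac2\lambda\int_0^{2t}a'(s)\,a(2t-s)\sin(\lambda(t-s))\,ds.
\]
Dominated convergence shows that $J_t(\lambda)-\frac2\lambda\operatorname{Im}(e^{i\lambda t}\Theta(\lambda))\to0$, locally uniformly on $(0,\infty)$, with
\[
\Theta(\lambda):=\int_0^\infty a'(s)e^{-i\lambda s}\,ds=\frac{\Gamma(\rho+1)\Gamma(1+i\lambda)}{\Gamma(\rho+1+i\lambda)}.
\]
Note that $w|\Theta|^2/\lambda^2$ is a constant multiple of $(\rho^2+\lambda^2)^{-1}$, that $\vol(B_t)\sim c\,e^{2\rho t}$, and that $\hat f_{t,u}=\kappa_{d-1}e^{\rho(t+u)}(J_{t+u}-J_t)$. The Riemann--Lebesgue lemma now gives both limits, up to a common constant factor. This factor is $1$, because the $\nu_{B_t}$ are probability densities which by Lemma \ref{lem:upper} are uniformly bounded and have uniformly small tails.

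The first upper bound is immediate from the definition. For the second, $a(t-s)a(t+s)$ increases with $t$, and $0\le2t-J_t(0)\le2\int_0^\infty(1-a)\,ds<\infty$. Hence $|J_{t+u}(\lambda)-J_t(\lambda)|\le J_{t+u}(0)-J_t(0)\le2u+C$. It remains to use $w(\lambda)\le C\lambda^2$ for $\lambda\le1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

From now on constants may depend on $\Xi$.

\subsection{Proof of Theorem \ref{thm:var}}

If $S=0$ almost everywhere, then $\Xi=\EE\Xi$ almost surely by \eqref{eq:S}. So, for a non-degenerate factor, there is $\delta>0$ such that $E:=\{S\ge\delta\}$ has positive measure under $\mu(d\lambda):=(1+\lambda^2)^{-1}d\lambda$. By Lemmas \ref{lem:upper} and \ref{lem:lower} there are $C_1,C_2$ with $\nu_W\le C_1$ and $\int\log(C_1/\nu_W)\,d\mu\le C_2$ for all windows. The integrand is non-negative, so the same bound holds for the integral over $E$. By \eqref{eq:key} and Jensen's inequality,
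\[
\frac{\Var\Xi(W)}{\vol(W)}\ge\delta\int_E\nu_W\,d\mu\ge\delta\,C_1\,\mu(E)\,e^{-C_2/\mu(E)}.
\]
This is the lower bound.

Lemma \ref{lem:upper} and \eqref{eq:band} show that, for all windows $W$, $L\in\NN$ and $0<\eps\le1$,
\begin{equation}\label{eq:tails}
\int_L^\infty S\,\nu_W\,d\lambda\le CL^{-1/4},\qquad\int_0^\eps S\,\nu_W\,d\lambda\le C\int_0^\eps S\,d\lambda.
\end{equation}
If $\int_0^1S\,d\lambda<\infty$, then \eqref{eq:tails} and Lemma \ref{lem:balls} yield $\int S\nu_{B_t}\to\int S\nu_\infty<\infty$. Otherwise $\liminf_t\int S\nu_{B_t}\ge\int_\eps^1S\nu_\infty$ for every $\eps$, and the limit is infinite. In both cases
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{2\rho}{\pi}\int_0^\infty\frac{S(\lambda)}{\rho^2+\lambda^2}\,d\lambda,\qquad\text{and}\qquad\sigma^2<\infty\iff\int_0^1S\,d\lambda<\infty.
\end{equation}
This completes the proof.\qed

\subsection{Proofs of Theorems \ref{thm:clt} and \ref{thm:all}}

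Both theorems follow from one approximation argument.

\begin{lemma}\label{lem:clt}
Let $W_n$ be windows with $v_n:=\vol(W_n)\to\infty$. Let $f_n\in\cB$ satisfy $|f_n|\le C\one_{W_n}$, and put $\nu_n:=wI_{f_n}/v_n$. Suppose that $\nu_n\le C$, that $\Var\Xi(f_n)\ge cv_n$, and that
\begin{equation}\label{eq:ui}
\lim_{\eps\to0}\ \sup_n\int_{(0,\eps)\cup(1/\eps,\infty)}S\,\nu_n\,d\lambda=0.
\end{equation}
Then $(\Xi(f_n)-\EE\Xi(f_n))/\sqrt{\Var\Xi(f_n)}\to N$ in the Wasserstein distance.
\end{lemma}

\begin{proof}
Fix $\delta>0$. We first remove the low and the high frequencies. For $j\in\NN$, the Paley--Wiener theorem provides a radial $q\in\cB$ with
\[
\hat q(\lambda)=\big(\tilde\chi(\lambda/j)-\tilde\chi(j\lambda)\big)/\tilde\chi(0).
\]
We have $|\hat q|\le1$ and $\hat q(0)=0$, and $\hat q(\lambda)\to1$ for each $\lambda>0$ as $j\to\infty$. By \eqref{eq:S},
\[
\Var\big(\Xi(f_n)-\Xi(q*q*f_n)\big)=v_n\int_0^\infty(1-\hat q^2)^2\,S\,\nu_n\,d\lambda.
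\]
We use \eqref{eq:ui} outside $[\eps,1/\eps]$, and $\nu_n\le C$ with dominated convergence inside. This allows us to fix $j$ such that the right side is at most $\delta^2v_n$ for all $n$.

Next we localize. For the field $F:=\Xi(q)$ we have $\Xi(q*q*f_n)=\int(q*f_n)(x)F(x)\,dx$. Since $\hat q$ is smooth and bounded with $\hat q(0)=0$, the function $\hat q^2/w$ is bounded on $(0,\infty)$. For any field $F'$, Lemma \ref{lem:S} gives
\[
\Var\int(q*f_n)(F-F')\,dx=v_n\int_0^\infty\hat q^2\,\nu_n\,S_{F-F'}\,d\lambda\le Cv_n\,\|\hat q^2/w\|_\infty\Var(F-F').
\]
We fix a bounded local field $F'$ for which this is at most $\delta^2v_n$ for all $n$. Then $U_n:=\int(q*f_n)F'\,dx$ satisfies
\[
\Var(\Xi(f_n)-U_n)\le4\delta^2v_n.
\]
For small $\delta$ it follows that $\Var U_n\ge c'v_n$. It also follows that the standardized versions of $\Xi(f_n)$ and $U_n$ differ by at most $C\delta$ in $L^2(\PP)$, with $C$ independent of $\delta$ and $n$.

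Finally, the functions $q*f_n$ are uniformly bounded and supported within a fixed distance of $W_n$. Take a maximal $1$-separated subset of the support, and partition the support into sets contained in the unit balls around its points. By Lemma \ref{lem:reg} there are $O(v_n)$ such sets. This writes $U_n$ as a sum of $O(v_n)$ uniformly bounded random variables. As $F'$ is local, they have a dependency graph of bounded degree. By \eqref{eq:dep}, the standardized $U_n$ converges to $N$ in the Wasserstein distance. Letting $n\to\infty$ and then $\delta\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By the upper bounds in Lemma \ref{lem:balls}, by \eqref{eq:band} and by the first part of \eqref{eq:tails}, the functions $\nu_{t,u}$, $t\ge1$, are uniformly bounded and satisfy \eqref{eq:ui}. Lemma \ref{lem:balls} then gives
\[
\frac{\Var\Delta_t}{\vol(B_{t+u})}\to\sigma_u^2:=\int_0^\infty|e^{i\lambda u}-1|^2\,S\,\nu_\infty\,d\lambda.
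\]
The limit is finite by \eqref{eq:band}, and it is positive since $S$ does not vanish almost everywhere. Now apply Lemma \ref{lem:clt} to $f_{t_n,u}$ and $B_{t_n+u}$ along any sequence $t_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Assume (i). Then $\int_0^1S\,d\lambda<\infty$ by \eqref{eq:sigma}, so \eqref{eq:key} and \eqref{eq:tails} give $\Var\Xi(W)\le C\vol(W)$. Let $W_n$ be any windows with $\vol(W_n)\to\infty$. The hypotheses of Lemma \ref{lem:clt} hold for $f_n=\one_{W_n}$, by Lemma \ref{lem:upper}, Theorem \ref{thm:var} and \eqref{eq:tails}. This proves (iii). Chebyshev's inequality shows that (iii) implies (ii).

Assume (ii), and choose $K$ with $\PP(|X_t|>K)\le1/4$ for all $t\ge1$. For fixed $u$,
\[
\frac{\Delta_t-\EE\Delta_t}{\sqrt{\vol(B_{t+u})}}=X_{t+u}-(1+o(1))X_t\qquad\text{as }t\to\infty,
\]
where the $o(1)$ term is deterministic. Theorem \ref{thm:all} implies $\PP(\sigma_u|N|\le3K)\ge1/2$ for every $u$, so $\sup_u\sigma_u<\infty$. For each $\lambda>0$ we have $T^{-1}\int_0^T|e^{i\lambda u}-1|^2du\to2$ as $T\to\infty$. Fatou's lemma and \eqref{eq:sigma} now give $2\sigma^2\le\sup_u\sigma_u^2<\infty$, which is (i).
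\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}

By \eqref{eq:ball} we have $\hat\one_{B_1}\ge c$ on $[0,1]$. Since $S_Y=\hat\one_{B_1}^2S$, it suffices in (a) and (b) to prove $\int_0^1S_Y\,d\lambda<\infty$.

(a) Let $F$ be a field of range $r\ge1$, so that $R_F$ vanishes beyond $2r$. By the Cauchy--Schwarz inequality, \eqref{eq:phi} and \eqref{eq:planch},
\[
\|S_F\|_\infty^2\le\|R_F\|_2^2\int_{B_{2r}}\varphi_0^2\,dx\le Cr^3\int_0^\infty S_F^2\,w\,d\lambda\le Cr^3\,\|S_F\|_\infty\Var F.
\]
Thus $S_F\le Cr^3\Var F$, and
\[
\int_0^1S_F\,d\lambda\le\frac1r\|S_F\|_\infty+Cr^2\int_{1/r}^1S_F\,w\,d\lambda\le Cr^2\Var F.
\]
Let $Y_j:=\EE[Y\mid\eta|_{B_{2^j}}]$. The map $F\mapsto(\int_0^1S_F\,d\lambda)^{1/2}$ is a seminorm on local fields, and $S_{Y_j}\to S_Y$ almost everywhere along a subsequence. By Fatou's lemma,
\[
\Big(\int_0^1S_Y\,d\lambda\Big)^{1/2}\le C\|Y_0\|_{L^2(\PP)}+C\sum_{j\ge0}2^j\,\|Y_{j+1}-Y_j\|_{L^2(\PP)}.
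\]
We have $\|Y_{j+1}-Y_j\|_{L^2(\PP)}\le\|Y-Y_j\|_{L^2(\PP)}$, and the terms of the series in (a) decrease. So the right side is finite by Cauchy's condensation test.

(b) Apply \eqref{eq:planch} with $q=|R_Y|\one_{B_{2t}}$ and $f=\one_{B_t}$. By \eqref{eq:phi} and the hypothesis,
\[
\Var\int_{B_t}Y(x)\,dx\le\langle q*f,f\rangle\le\vol(B_t)\int|R_Y|\,\varphi_0\,dx\le C\vol(B_t).
\]
Now \eqref{eq:sigma}, applied to the factor $Y(x)\,dx$, gives $\int_0^1S_Y\,d\lambda<\infty$.

(c) The isometry group is unimodular. Its Haar measure can thus be normalized so that $\int f(gy)\,dg=\int f\,dx$ for every $y\in\HH^d$. Write $\Lambda:=|D_p\Xi|$. The Poincar\'e inequality and equivariance give
\[
\Var\Xi(W)\le\gamma\int\EE\big[\Lambda(\HH^d)\,\Lambda(g^{-1}W)\big]\,dg=\gamma\,\EE\big[\Lambda(\HH^d)^2\big]\vol(W).
\]
This completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:appl}}\label{sec:appl}

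(a) For $x,y\in\eta$ write $x\sim_ry$ if $x$ and $y$ are joined by a path in $\eta$ whose steps are shorter than $r$. In the wired case we also merge all infinite classes of this relation into one. The minimal spanning forest consists of the pairs $\{x,y\}$ with $x\not\sim_{d(x,y)}y$; compare \cite{LyPS}. The scores are $\frac12\sum_yd(x,y)^\alpha$, summed over the forest neighbours of $x$, and $\one\{\deg x=k\}$. Every point is joined to its nearest neighbour, so the first score is positive. Thus the resulting measures are non-degenerate.

Let $\cR(x)$ be the set of $y\in\eta\setminus\{x\}$ for which no $z\in\eta$ satisfies $\max\{d(x,z),d(z,y)\}<d(x,y)$. It contains all forest neighbours of $x$. Put $Z(x):=\sum_{y\in\cR(x)}(1+2d(x,y))^\alpha$. If $y\in\cR(x)$, then the open ball of radius $d(x,y)/2$ around the midpoint of $x$ and $y$ is empty. This has probability $\exp(-\gamma\vol(B_{d(x,y)/2}))$. The multivariate Mecke equation \cite[Theorem 4.4]{LP} and H\"older's inequality now show that $Z(p)$ and $\sum_{x\in\eta\cap B_1}Z(x)$ have all moments. In particular, both scores define factors.

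We verify Proposition \ref{prop:crit}(c) by an insertion argument of the kind used in \cite{KL}. Add the point $p$, and let $\ell$ be the largest distance from $p$ to a point of $\cR(p)$. The relations $\sim_r$ only become coarser, so every new edge joins $p$ to a point of $\cR(p)$. Below, $\sim_r$ refers to $\eta$ without $p$.

Adding $p$ merges exactly those $\sim_r$-classes which contain a point at distance less than $r$ from $p$. Each such class meets $\cR(p)$. Indeed, if $d(p,y)<r$ and $y\notin\cR(p)$, then some $z\sim_ry$ is strictly closer to $p$, and this descent terminates. Now suppose that an edge $\{x,y\}$ of length $r$ is deleted. Then there are $x',y'\in\cR(p)$ with $x'\sim_rx$ and $y'\sim_ry$. Hence $x'\not\sim_ry'$, while $x'\sim_{r'}y'$ for all $r'>r$. So $r\le d(x',y')\le2\ell$, and the number of classes meeting $\cR(p)$ drops at $r$. All distances are almost surely distinct, so fewer than $|\cR(p)|$ edges are deleted. For both scores it follows that $|D_p\Xi|(\HH^d)\le1+4Z(p)^2$, which is square-integrable.

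(b) Let $\tau_\gamma(r)$ be the probability that two given points at distance $r$ lie in the same component of the union of the balls. The critical intensity in the statement is
\[
\gamma_c:=\sup\Big\{\gamma:\int\tau_\gamma(d(p,x))\,dx<\infty\Big\}.
\]
Give the points of $\eta$ independent fair signs as marks. If $x$ lies in a bounded component, let $F(x)$ be the product of the signs in that component, and otherwise let $F(x)=0$. The signed volume is the non-degenerate factor $F(x)\,dx$, and $0\le R_F\le\tau_\gamma$.

We bound $\tau_\gamma$ by an argument of Hutchcroft \cite{Hut}. The Harris--FKG inequality \cite[Theorem 20.4]{LP} gives $\tau_\gamma(r+s)\ge\tau_\gamma(r)\tau_\gamma(s)$, and $\tau_\gamma$ is bounded away from zero on bounded intervals. If $\tau_\gamma(r)>e^{-2\rho r}$ for some $r>0$, then $\int_0^\infty\tau_\gamma(s)(\sinh s)^{2\rho}\,ds=\infty$. Thus $\tau_\gamma(r)\le e^{-2\rho r}$ for $\gamma<\gamma_c$. A connection uses only finitely many balls, so $\tau_\gamma(r)$ is left-continuous in $\gamma$, and the bound extends to $\gamma_c$. Hence $|R_Y(r)|\le Ce^{-2\rho r}$, and Proposition \ref{prop:crit}(b) applies.\qed

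\subsection{Proof of Proposition \ref{prop:ex}}

As in Herrndorf's example for stationary sequences \cite{Her}, we let rare events carry the variance. Each point $z\in\eta$ is marked with a fair sign $s_z$ and an independent type $k\in\NN$. The points of type $k$ form a process $\eta_k$ of intensity $\theta_k$, and $\gamma=\sum_k\theta_k$. For radial functions $\psi_k\in\cB$ supported in $B_{2^k}$ with $\sum_k\|\psi_k\|_2<\infty$, put
\[
F_k(x):=\theta_k^{-1/2}\sum_{z\in\eta_k}s_z\,\psi_k(d(x,z)),\qquad\Xi(dx):=\sum_kF_k(x)\,dx.
\]
The fields $F_k$ are independent and centred, with $\EE F_k^2=\|\psi_k\|_2^2$. So $\Xi$ is a factor. The quantities
\[
V_k(t):=\frac{\Var\int_{B_t}F_k\,dx}{\vol(B_t)}=\frac{\|\psi_k*\one_{B_t}\|_2^2}{\vol(B_t)},\qquad V(t):=\sum_kV_k(t)=\frac{\Var\Xi(B_t)}{\vol(B_t)}
\]
do not depend on the intensities $\theta_k$. Moreover, $F_k$ vanishes on $B_t$ except with probability at most $\theta_k\vol(B_{t+2^k})$.

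(a) Let $n_k^2:=\int_{B_{2^k}}\varphi_0^2\,dx\asymp2^{3k}$ and $\psi_k:=2^{-k}n_k^{-1}\varphi_0\one_{B_{2^k}}$. Then $\|\psi_k\|_2=2^{-k}$, which gives the $O(1/r)$ bound. For $0\le\lambda r\le1$ the definition of $\varphi_\lambda$ shows that $\varphi_\lambda(r)\ge\cos(1)\varphi_0(r)$. Hence $\hat\psi_k^2\ge c\,2^k$ on $(0,2^{-k}]$. By Lemma \ref{lem:balls}, $V_k(t)=\int\hat\psi_k^2\,\nu_{B_t}\,d\lambda$ has lower limit at least $c$ for every $k$. So $V(t)\to\infty$, whereas each $V_k$ is bounded.

Choose a non-decreasing integer-valued function $K(t)\to\infty$ so slowly that $\sum_{k\le K(t)}V_k(t)=o(V(t))$. Choose $T_k\ge1$ with $K(T_k)\ge k$, and put $\theta_k:=2^{-k}/\vol(B_{T_k+2^k})$. If $k>K(t)$, then $t\le T_k$. Therefore all $F_k$ with $k>K(t)$ vanish on $B_t$ with probability at least $1-2^{-K(t)}$. The remaining fields contribute variance $o(\Var\Xi(B_t))$, and the claim follows.

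(b) In $\RR^d$ fix a non-zero smooth radial function $\psi$ supported in $B_1$ with $\int\psi\,dx=0$. Put $\psi_k:=2^{-kd}\psi(2^{-k}\,\cdot)$ and $\theta_k:=2^{-kd}/k$. By scaling, $V_k(t)=v(t/2^k)$, where
\[
v(s):=\|\one_{B_1}*s^d\psi(s\,\cdot)\|_2^2/\vol(B_1)
\]
is continuous and positive. Young's inequality gives $v(s)\le Cs^d$. Since $\psi$ has mean zero, the convolution is bounded and supported within distance $1/s$ of the unit sphere. So $v(s)\le C/s$ for $s\ge1$. It follows that $V(t)\asymp1$ for $t\ge1$.

Fix $J\in\NN$. The types with $|k-\log_2t|>J$ contribute at most $C2^{-J}$ to $V(t)$. The remaining $F_k$ all vanish on $B_t$ except with probability $O_J(1/\log t)$. Letting $t\to\infty$ and then $J\to\infty$ shows that $X_t\to0$ in probability. Finally, the single factor $F_1(x)\,dx$ is non-degenerate and has variance $O(t^{d-1})$ on $B_t$.\qed

\end{document}
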